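\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
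\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Backward stochastic Volterra integral equations with $m$-accretive drift in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the completely positive kernels for which the theory of accretive Volterra equations extends to backward stochastic equations. If the kernel is unbounded, for instance fractional of any order in $(0,1)$, the equation is well posed for every $m$-accretive operator on every Banach space, with merely integrable data and in any L\'evy filtration. The solution is characterised by a family of resolvent inequalities and depends continuously on the kernel, the operator and the data. If the kernel is bounded and the noise contains a Brownian motion, we construct an operator on $\ell^\infty$ whose Yosida approximations give solutions with no convergent subsequence. As applications, we solve finite dimensional equations with monotone drift of arbitrary growth, and backward stochastic conservation laws with memory.
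\end{abstract}

\section{Introduction}

We study backward stochastic Volterra integral equations (BSVIEs) whose drift is an $m$-accretive operator. To explain the question, consider first a backward stochastic differential equation (BSDE)
\[
Y_t=\xi+\int_t^T f_r(Y_r,Z_r)\dd r-\int_t^T Z_r\dd W_r .
\]
The Lipschitz theory is due to Pardoux and Peng \cite{PP}. In the variable $y$ a one-sided bound is enough. Monotone generators were treated by Pardoux \cite{Par} and by Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS}, subdifferentials by Pardoux and R\u a\c scanu \cite{PR}, and dissipative equations in infinite dimension by Confortola \cite{Con}. These works rely on a Hilbert structure. The results in Banach spaces of L\"u and van Neerven \cite{LvN} and of Essaky, Hassani and Rhazlane \cite{EHR} assume the UMD property and a linear leading operator.

\medskip
In a BSVIE the data also depend on the time at which the solution is evaluated:
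\begin{equation}\label{eq:classical}
Y_t=\psi(t)+\int_t^T g_r(t,Y_r,Z^t_r)\dd r-\int_t^T Z^t_r\dd W_r .
\end{equation}
Such equations go back to Lin \cite{Lin} and Yong \cite{Yong}. Wang and Zhang \cite{WZ} and Shi and Wang \cite{SW} replaced the Lipschitz condition by a concave modulus of continuity, Popier \cite{Pop} considered general filtrations, and Anh, Grecksch and Yong \cite{AGY} worked in Hilbert spaces. Closest to us are Mahmudov and Ahmadova \cite{MA}, who study fractional kernels of order larger than $1/2$, and Wang and Zheng \cite{WZh}, who allow square integrable singular kernels in Hilbert spaces. Both assume Lipschitz generators. Since $Y$ need not be a semimartingale, It\^o's formula cannot be applied to it, and to our knowledge the monotonicity method has had no counterpart for BSVIEs.

\medskip
The deterministic theory is far more complete. The inclusion
\[
u(t)+\int_0^t k(t-r)Au(r)\dd r\ni u_0+\int_0^t k(t-r)f(r)\dd r
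\]
is well posed for every $m$-accretive operator $A$ on every Banach space whenever $k$ is completely positive. For $k\equiv1$ this is the theory of Crandall and Liggett \cite{CL} and B\'enilan \cite{Ben}. For other kernels see Crandall and Nohel \cite{CrN}, Cl\'ement and Nohel \cite{ClN}, Gripenberg \cite{Gri}, and Cockburn, Gripenberg and Londen \cite{CGL}. The absence of assumptions on the space matters, because conservation laws are accretive in $L^1$ and Hamilton--Jacobi equations in the supremum norm.

\medskip
We ask for which kernels this theorem remains true for the BSVIE
\begin{equation}\label{eq:main}
Y_t=\E_t\bigg[\psi(t)+\int_t^T g_r(t,Y_r)\dd r+\int_t^T k(r-t)\big(f_r(Y_r)-a_r\big)\dd r\bigg],\qquad a_t\in AY_t .
\end{equation}
In a Hilbert space with a Brownian filtration, martingale representation turns \eqref{eq:main} into an equation of the form \eqref{eq:classical}. In a general Banach space there is no process $Z$, and accordingly our generators do not depend on one. The answer is a dichotomy.
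\begin{itemize}
\item If $k$ is completely positive and \emph{unbounded}, then \eqref{eq:main} has a unique integral solution for every Banach space and every $m$-accretive $A$. It is the limit of the Yosida approximations (Theorem \ref{thm:bsvie}). No rate of blow-up of $k$ is needed.
\item If $k$ is completely positive and \emph{bounded}, the Yosida approximations can diverge, even if $f=g=0$ and $\psi$ is a Lipschitz function of $W_T$ with values in the zeros of $A$ (Theorem \ref{thm:sharp}).
\end{itemize}

The deterministic proofs compare two solutions at two different times. For backward equations this conflicts with adaptedness, since the later solution has already seen noise over which the earlier one still has to average. We therefore compare two solutions at different times \emph{and along different paths}. The kernel is the potential density of a subordinator. We run one solution along all jumps of this subordinator and the other along its large jumps only, so that the second path is the first with some stretches deleted. The deleted time can be made small exactly when the subordinator has no drift, that is, when $k$ is unbounded. Deleting a small amount of L\'evy noise changes any fixed functional little, and this gives an error bound that does not involve $A$.

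\medskip
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:incl} states the result for an auxiliary inclusion, and Section \ref{sec:bsvie} deduces the well-posedness of \eqref{eq:main}. Section \ref{sec:appl} contains the counterexample and the applications. The auxiliary inclusion is analysed in Section \ref{sec:analysis}.

\section{Preliminaries}\label{sec:prelim}

{\bf Notations:} throughout, $T>0$ and $(X,|\cdot|)$ is a real Banach space. An operator $A\subset X\times X$ is \emph{accretive} if $|x-x'|\le|x-x'+\lambda(b-b')|$ for all $(x,b),(x',b')\in A$ and $\lambda>0$. It is \emph{$m$-accretive} if moreover $I+\lambda A$ is onto for one, equivalently every, $\lambda>0$. In that case $A$ is closed and $J_\lambda:=(I+\lambda A)^{-1}$ is non-expansive. The Yosida approximation $A_\lambda:=(I-J_\lambda)/\lambda$ is $m$-accretive and $2/\lambda$-Lipschitz, and $A_\lambda y\in AJ_\lambda y$. We write $A^j\to A$ if all resolvents converge pointwise. In particular $A_\lambda\to A$ as $\lambda\downarrow0$. We refer to \cite{BarBook} for this material. The Laplace transform of a measure $\mu$ on $[0,\infty)$ is $\hat\mu$, and a function is identified with the measure of which it is the density.

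\subsection{The stochastic basis}

Let $\Omega$ be the space of sequences of real c\`adl\`ag paths on $[0,\infty)$ starting at $0$, with canonical process $\Lambda=(\Lambda^i)_{i\ge1}$. We fix a probability $\PP$ under which $(\Lambda^1,\dots,\Lambda^N)$ is a centred square integrable L\'evy process for every $N$. We use the augmented filtration $(\mathcal F_t)_{t\ge0}$ of $\Lambda$, with conditional expectations $\E_t$. This covers the filtration of a cylindrical Brownian motion together with a time-homogeneous Poisson random measure.

A \emph{finite path} is a pair $\bx=(t,\omega)$, where $t\geq 0$ is its length and $\omega\in\Omega$ is stopped at $t$. Finite paths are concatenated by
\[
(t,\omega)\oplus(t',\omega'):=\big(t+t',\ \omega_{\cdot\wedge t}+\omega'_{(\cdot-t)^+}\big).
\]
Let $\mf$ be the image of $\dd t\otimes\PP$ under $(t,\omega)\mapsto(t,\omega_{\cdot\wedge t})$. For a probability $\mu$ on $[0,\infty)$, a \emph{$\mu$-piece} is a random finite path $\be=(\tau,\Lambda'_{\cdot\wedge\tau})$, where $\tau\sim\mu$ and $\Lambda'\sim\PP$ are independent. Because $\Lambda$ has stationary independent increments,
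\begin{equation}\label{eq:dom}
\int\E[\varphi(\bx\oplus\be)]\mf(\dd\bx)\le\int\varphi\,\dd\mf\quad\text{for all measurable }\varphi\ge0 .
\end{equation}

\subsection{Functional spaces and norms}

Let $\LL$ be the space of strongly progressively measurable $X$-valued processes on $[0,T)$, modulo $\dd t\otimes\PP$-null sets, for which the equivalent norms
\[
\|V\|_z:=\E\int_0^T\e^{zt}|V_t|\dd t,\quad z\ge0,\qquad \|V\|:=\|V\|_0,
\]
are finite. Unless stated otherwise, $V_t:=0$ for $t\ge T$. Simple predictable processes are dense in $\LL$, so each $V\in\LL$ can be represented by a measurable function of a finite path.

Set $(\Theta_sV)_t:=\E_t[V_{t+s}]$. This is a strongly continuous semigroup on $\LL$, and $\Theta_s=0$ for $s\ge T$. For a locally finite measure $\mu$ on $[0,\infty)$ let $\Theta[\mu]:=\int\Theta_s\,\mu(\dd s)$. We use the same notation for non-negative processes on $[0,\infty)$. Then
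\begin{equation}\label{eq:theta}
\Theta[\mu]\Theta[\mu']=\Theta[\mu*\mu'],\qquad|\Theta[\mu]V|\le\Theta[\mu]|V|,\qquad\|\Theta[\mu]V\|_z\le\hat\mu(z)\|V\|_z .
\end{equation}
If $\be$ is a $\mu$-piece, then $\Theta[\mu]V(\bx)=\E[V(\bx\oplus\be)]$ for $\mf$-a.e.\ $\bx$. Moreover,
\begin{equation}\label{eq:conv}
\hat\mu_j\to\hat\mu<\infty\text{ on }(0,\infty)\ \text{ and }\ V^j\to V\text{ in }\LL\quad\Longrightarrow\quad\Theta[\mu_j]V^j\to\Theta[\mu]V\text{ in }\LL .
\end{equation}
Indeed, $\e^{-s}\mu_j(\dd s)$ converges weakly, and $s\mapsto\e^s\Theta_sV$ is continuous with compact support.

We also measure how a process reacts to the deletion of noise. Take finitely many independent pieces of deterministic lengths. Let $\be$ be their concatenation, and let $\be'$ be the concatenation, in the same order, of those left after deleting some of total length $\delta$. We call $F\in\LL$ \emph{regular} if there is a constant $K$ such that, for all these choices,
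\[
\int\E\big|F(\bx\oplus\be)-F(\bx\oplus\be')\big|\mf(\dd\bx)\le K\sqrt\delta .
\]
The least such $K$ is denoted by $[F]$. For any $F\in\LL$ let
\[
\varpi_F(\delta):=\inf\big\{2\|F-\tilde F\|+[\tilde F]\sqrt\delta:\ \tilde F\text{ regular}\big\}.
\]
This function is concave and non-decreasing, and \eqref{eq:dom} gives
\begin{equation}\label{eq:modulus}
\int\E\big|F(\bx\oplus\be)-F(\bx\oplus\be')\big|\mf(\dd\bx)\le\varpi_F(\delta).
\end{equation}
Lemma \ref{lem:dense} shows that $\varpi_F(0+)=0$ for every $F\in\LL$.

\subsection{Kernels and subordinators}\label{sec:kernels}

Let $\Hf$ be the set of non-zero, non-negative, non-increasing, right-continuous functions $h\in L^1(0,\infty)$. For $h\in\Hf$ define the measure $\nu_h$ by $\nu_h((s,\infty))=h(s)$. The driftless subordinator with L\'evy measure $\nu_h$ has Laplace exponent $\Phi_h(z)=z\hat h(z)$ and mean $\|h\|_{L^1}$ at time one. Note that $\Phi_h(\infty)=h(0+)$. Its potential measure $U_h$ satisfies $\hat U_h=1/\Phi_h$, hence $U_h*h=1$. We put $\Kc_h:=\Theta[U_h]$.

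For an integer $1\le n\le h(0+)$ we split $h=h\wedge n+(h-n)^+$ and introduce:
\begin{itemize}
\item the probability measure $\beta_n:=\nu_{h\wedge n}/n$;
\item the law $\gamma_n$ of the subordinator associated with $(h-n)^+$ at an independent exponential time of mean $1/n$, so that $\hat\gamma_n=n/(n+\Phi_{(h-n)^+})$, with $\gamma_n=\delta_0$ if $n=h(0+)$;
\item the numbers $\eps_n:=\|(h-n)^+\|_{L^1}$ and $C_n:=\e^T/\Phi_{h\wedge n}(1)$.
\end{itemize}
The mean of $\gamma_n$ is $\eps_n/n$. The sequence $C_n$ is non-increasing and $U_{h\wedge n}([0,T))\le C_n$. If $h$ is unbounded, then $\eps_n\to0$.

Following the characterisation in \cite{ClN}, we call $k\in L^1(0,T)$ \emph{completely positive} if there are $\kappa\ge0$ and a non-negative non-increasing $h\in L^1(0,T)$ with
\begin{equation}\label{eq:cp}
\kappa k+h*k=1\quad\text{a.e.\ on }(0,T).
\end{equation}
Non-zero integrable completely monotone kernels have this property. For $k(s)=s^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(0,1)$, one has $\kappa=0$ and $h(s)=s^{-\alpha}/\Gamma(1-\alpha)$. For $k\equiv1$, one has $\kappa=1$ and $h=0$.

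Extend $h$ by zero, and let $U$ be the potential measure of the subordinator with exponent $\kappa z+z\hat h(z)$. Then $(\kappa\delta_0+h)*U=1$, and convolving with $k$ shows that $U=k(s)\dd s$ on $[0,T)$. In particular $k\ge0$, so $k\le1/\kappa$ when $\kappa>0$. When $\kappa=0$, both $k$ and $h$ are unbounded, since otherwise $h*k$ would tend to zero at the origin. Thus \emph{$k$ is unbounded if and only if $\kappa=0$}, and in that case $\Theta[k]=\Kc_h$.

\section{A backward inclusion with memory}\label{sec:incl}

We first consider the equation with a given source term,
\begin{equation}\label{eq:I}\tag{$\mathcal I$}
Y=\Kc_h(F-a),\qquad a\in AY\quad\dd t\otimes\PP\text{-a.e.}
\end{equation}
Formally it reads $\int(Y_t-\E_t[Y_{t+s}])\nu_h(\dd s)+AY_t\ni F_t$.

\begin{assumption}\label{ass:A}
The operator $A$ is $m$-accretive with $0\in A0$, $h\in\Hf$, and $F\in\LL$.
\end{assumption}

A \emph{strong solution} is a process $Y\in\LL$ for which \eqref{eq:I} holds with some $a\in\LL$. Suppose that $c:=h(0+)$ is finite. Then $\Kc_h$ is the inverse of $cI-\Theta[\nu_h]$, and \eqref{eq:I} is equivalent to
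\begin{equation}\label{eq:fixed}
Y=J_{1/c}\big(c^{-1}F+c^{-1}\Theta[\nu_h]Y\big).
\end{equation}
By \eqref{eq:theta}, the right-hand side is a contraction for $\|\cdot\|_z$ whenever $z>0$. So there is a unique strong solution, which we denote by $\Sc_{h,A}F$. For unbounded $h$ we use the following notion.

\begin{definition}\label{def:integral}
Let $h$ be unbounded. A process $Y\in\LL$ is an \emph{integral solution} of \eqref{eq:I} if, for every integer $n\ge1$ and every $y\in X$,
\begin{equation}\label{eq:integral}
\big|Y-J_{1/n}y\big|\le\Theta[\gamma_n]\Big|\tfrac1nF+\Theta[\beta_n]Y-y\Big|\qquad\dd t\otimes\PP\text{-a.e.}
\end{equation}
\end{definition}

\begin{remark}
\begin{enumerate}
\item For $t\ge T$, inequality \eqref{eq:integral} says that $|J_{1/n}y|\le|y|$, which holds because $0\in A0$.
\item As in B\'enilan's definition {\rm\cite{Ben}}, the solution is tested against fixed points of the graph of $A$. Treating the bounded and the singular part of a kernel differently is familiar from entropy solutions of non-local equations, see Jakubowski and Wittbold {\rm\cite{JW}} and Alibaud {\rm\cite{Ali}}. Approximation by bounded kernels is the method of {\rm\cite{Gri,CGL}}.
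\end{enumerate}
\end{remark}

The next theorem is proved in Section \ref{sec:analysis}.

\begin{theorem}\label{thm:incl}
Let Assumption \ref{ass:A} hold with $h$ unbounded.
\begin{enumerate}
\item The inclusion \eqref{eq:I} has a unique integral solution $\Sc_{h,A}F$. It takes values in the closure of the domain of $A$, and
\begin{equation}\label{eq:rate}
\big\|\Sc_{h,A}F-\Sc_{h\wedge n,A}F\big\|\le C_n\varpi_F(C_n\eps_n)\longrightarrow0 .
\end{equation}
\item For $F,F'\in\LL$, we have $|\Sc_{h,A}F-\Sc_{h,A}F'|\le\Kc_h|F-F'|$ a.e.
\item Let $(h^j,A^j,F^j)$ satisfy Assumption \ref{ass:A}, with $h^j$ bounded or not. If $h^j\to h$ in $L^1$, $A^j\to A$ and $F^j\to F$ in $\LL$, then $\Sc_{h^j,A^j}F^j\to\Sc_{h,A}F$ in $\LL$.
\item Any strong solution equals $\Sc_{h,A}F$. Conversely, $\Sc_{h,A}F$ is a strong solution if $A$ is a Lipschitz map on $X$, or if $F$ is regular and $\int\sqrt s\,\nu_h(\dd s)<\infty$.
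\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For the fractional kernel of order $\alpha$ and regular $F$, the error in \eqref{eq:rate} is $O(n^{-(1-\alpha)/(2\alpha)})$, uniformly in $A$. The integrability condition in $(iv)$ then means $\alpha<1/2$.
\item Replace $h$ by its averages over the intervals $[i\tau,(i+1)\tau)$. Then \eqref{eq:fixed} becomes a backward recursion with step $\tau$ and one resolvent per step. By $(iii)$ it converges as $\tau\downarrow0$. This is the analogue of the Crandall--Liggett formula.
\end{enumerate}
\end{remark}

\section{Well-posedness of accretive BSVIEs}\label{sec:bsvie}

We now turn to \eqref{eq:main}. For each fixed $y$, all data are strongly jointly measurable in the remaining variables. The generators are progressive in $(r,\omega)$, and the free term is $\mathcal F_T$-measurable.

\begin{assumption}\label{ass:B}
\begin{enumerate}
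\item The kernel $k$ is completely positive and unbounded, and $A$ is $m$-accretive with $0\in A0$.
\item The map $f_r:X\to X$ is continuous. There are constants $\mu,C_f\ge0$ and a non-negative integrable progressive process $\phi$ such that $\mu I-f_r$ is accretive and $|f_r(y)|\le\phi_r+C_f|y|$.
\item We have $\psi(t)=\xi+\int_t^T\eta(s)\dd s$, with $\E|\xi|+\E\int_0^T|\eta(s)|\dd s<\infty$.
\item We have $g_r(t,y)=g^0_r(y)+\int_t^rg^1_r(s,y)\dd s$. The maps $g^0$ and $g^1$ are $L$-Lipschitz in $y$, and at $y=0$ they are integrable in the remaining variables.
\end{enumerate}
\end{assumption}

\begin{remark}
The condition $0\in A0$ is a normalisation: given $(x_0,b_0)\in A$, subtract $x_0$ from $Y$ and $\psi$, and $b_0$ from $a$ and $f$. We impose no growth, coercivity, continuity or compactness on $A$, and $\xi$ need not take values in the closure of its domain.
\end{remark}

We move the derivatives of $\psi$ and $g$ with respect to the parameter $t$ into the generator. This device is used by Hern\'andez and Possama\"i \cite{HP} to identify the dynamics of the diagonal of a Lipschitz BSVIE. For $Y\in\LL$ let
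\[
\eta^Y(s):=\eta(s)+g^0_s(Y_s)+\int_s^Tg^1_r(s,Y_r)\dd r .
\]
By Fubini's theorem, $\psi(t)+\int_t^Tg_r(t,Y_r)\dd r=\xi+\int_t^T\eta^Y(s)\dd s$. For any $h\in\Hf$ define $\Nc_h:\LL\to\LL$ by
\[
\Nc_h(Y)_t:=f_t(Y_t)+h(T-t)\E_t[\xi]+\E_t\int_t^Th(s-t)\eta^Y(s)\dd s .
\]
If $h$ is the function in \eqref{eq:cp}, then $k*h=1$ shows that \eqref{eq:main} is the same as
\[
Y=\Kc_h\big(\Nc_h(Y)-a\big),\qquad a\in AY .
\]

\begin{definition}
A process $Y\in\LL$ is a \emph{strong solution} of \eqref{eq:main} if \eqref{eq:main} holds $\dd t\otimes\PP$-a.e.\ for some $a\in\LL$. It is an \emph{integral solution} of \eqref{eq:main} if it satisfies Definition \ref{def:integral} with $F=\Nc_h(Y)$.
\end{definition}

We use the following perturbation theorem of Barbu \cite{Bar}, see also \cite{Kob} and \cite[Chapter 3]{BarBook}: on any Banach space, the sum of an $m$-accretive operator and a continuous, everywhere defined accretive map is $m$-accretive. Our main result is the following.

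\begin{theorem}\label{thm:bsvie}
Let Assumption \ref{ass:B} hold.
\begin{enumerate}
\item The {\rm BSVIE} \eqref{eq:main} has a unique integral solution $Y$, and any strong solution equals $Y$.
\item Let $Y'$ be the integral solution for the same $k$ and $A$ and other data $(f',\psi',g')$, with associated map $\Nc'_h$. There is $C$, depending only on $(k,T,\mu,L)$, such that
\[
\|Y\|\le C\|\Nc_h(0)\|,\qquad\|Y-Y'\|\le C\|\Nc_h(Y')-\Nc'_h(Y')\| .
\]
\item Let $h^j\to h$ and $A^j\to A$ be as in Theorem \ref{thm:incl}$(iii)$. For large $j$ the equation $Y^j=\Sc_{h^j,A^j}\Nc_{h^j}(Y^j)$ has a unique solution, and $Y^j\to Y$ in $\LL$.
\item For $\lambda>0$, equation \eqref{eq:main} with $A_\lambda$ in place of $A$ has a unique strong solution $Y^\lambda$, and $Y^\lambda\to Y$ in $\LL$ as $\lambda\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1:} let $h\in\Hf$ be arbitrary and $z>0$, and set $\Lc:=\{(\Sc_{h,A}F,F):F\in\LL\}$. We show that $\Lc-\Phi_h(z)I$ is $m$-accretive on $(\LL,\|\cdot\|_z)$. Exponential weights are used in the same way for forward equations in \cite{LRS}.

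Suppose first that $c=h(0+)<\infty$. Let $\delta Y$, $\delta F$, $\delta a$ be the differences associated with two solutions. Then $\delta F=c\,\delta Y-\Theta[\nu_h]\delta Y+\delta a$ and $c-\Phi_h(z)=\hat\nu_h(z)$. For $\lambda>0$, the accretivity of $A$ and \eqref{eq:theta} give
\[
\big\|\delta Y+\lambda(\delta F-\Phi_h(z)\delta Y)\big\|_z\ge\big\|(1+\lambda\hat\nu_h(z))\delta Y+\lambda\,\delta a\big\|_z-\lambda\hat\nu_h(z)\|\delta Y\|_z\ge\|\delta Y\|_z .
\]
By \eqref{eq:rate}, the inequality between the outer terms extends to unbounded $h$. For $\lambda=1/\Phi_h(z)$ we have $I+\lambda(\Lc-\Phi_h(z)I)=\lambda\Lc$, and this operator is onto.

\medskip
{\bf Step 2:} the map $\Nc_h$ is continuous on $\LL$, by dominated convergence. The map $Y\mapsto\Nc_h(Y)-f(Y)$ has Lipschitz constant at most $L(1+T)\|h\|_{L^1}$ for every norm $\|\cdot\|_z$. Hence $\mu_hI-\Nc_h$ is accretive, where $\mu_h:=\mu+L(1+T)\|h\|_{L^1}$. By Barbu's theorem, $\Lc-\Nc_h-(\Phi_h(z)-\mu_h)I$ is $m$-accretive. Consequently, if $\Phi_h(z)>\mu_h$, then
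\[
\Rc:=(\Lc-\Nc_h)^{-1}
\]
is single-valued, everywhere defined, and $(\Phi_h(z)-\mu_h)^{-1}$-Lipschitz for $\|\cdot\|_z$.

The function $h$ in \eqref{eq:cp} is unbounded, so such a $z$ exists. Then $Y:=\Rc(0)$ is the unique integral solution, and Theorem \ref{thm:incl}$(iv)$ completes the proof of $(i)$. Since $0=\Rc(-\Nc_h(0))$ and $Y'=\Rc(\Nc'_h(Y')-\Nc_h(Y'))$, we also obtain $(ii)$.

\medskip
{\bf Step 3:} we have $\Phi_{h^j}(z)-\mu_{h^j}\to\Phi_h(z)-\mu_h>0$. So for large $j$ the corresponding maps $\Rc^j$ exist and are uniformly Lipschitz, and $Y^j=\Rc^j(0)$. By Theorem \ref{thm:incl}$(iii)$, the processes $\tilde Y^j:=\Sc_{h^j,A^j}\Nc_h(Y)$ converge to $Y$. Moreover,
\[
\tilde Y^j=\Rc^j\big(\Nc_h(Y)-\Nc_{h^j}(\tilde Y^j)\big),
\]
and the argument of $\Rc^j$ tends to zero. Hence $Y^j-\tilde Y^j\to0$, which proves $(iii)$. Assertion $(iv)$ follows from $(i)$, $(iii)$ and Theorem \ref{thm:incl}$(iv)$.
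\end{proof}

\begin{remark}
The proof uses that $A$ is not random and that the noise has stationary independent increments. We make no claim about random operators or general filtrations.
\end{remark}

\section{Bounded kernels, monotone drifts and conservation laws}\label{sec:appl}

\subsection{The kernel must be unbounded}

For any completely positive $k$ and integrable $\xi$, the Lipschitz equation
\begin{equation}\label{eq:yosida}
Y^\lambda_t=\E_t\bigg[\xi-\int_t^Tk(r-t)A_\lambda Y^\lambda_r\dd r\bigg]
\end{equation}
has a unique solution in $\LL$, by contraction for $\|\cdot\|_z$ with $z$ large. The next result shows that, for bounded $k$, no notion of solution which extends the Lipschitz theory can be continuous in $\LL$ with respect to the operator.

\begin{theorem}\label{thm:sharp}
Suppose that $\Lambda^1$ is a standard Brownian motion and that $k$ is completely positive and bounded. There are an $m$-accretive operator $A$ on $\ell^\infty$ and a Lipschitz map $G:\R\to A^{-1}0$ with $G(0)=0$ such that, for $\xi=G(\Lambda^1_T)$, the solutions of \eqref{eq:yosida} satisfy
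\[
\inf_{\lambda>0}\ \liminf_{\lambda'\downarrow0}\|Y^\lambda-Y^{\lambda'}\|>0 .
\]
\end{theorem}

The operator describes a game in which one player quotes a price $q$ and the other then buys or sells $1/N$ units at that price, in the spirit of the market games of De Meyer and Moussa Saley \cite{DM}. When the subordinator has a drift, each quote is stale by about $1/N$ at the time of the trade. The gain over $N^2$ trades is then of order one, and the Yosida approximation with fixed $\lambda$ does not detect it.

\begin{proof}
Write $W_t:=\Lambda^1_{t\wedge T}$ and $\Kc:=\Theta[k]$. Let $\sigma$ be the subordinator with exponent $\Phi(z)=\kappa z+z\hat h(z)$, where now $\kappa>0$.

\medskip
{\bf Step 1:} we construct one block. For $N\ge1$ let $X_N$ be the space of bounded functions on the countable set made of the integers $|i|\le N$ and the pairs $(i,q)$ with $|i|<N$ and $q\in\mathbb Q$. Define $B:X_N\to X_N$ by $(Bv)(\pm N):=v(\pm N)$ and, for $|i|<N$,
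\[
(Bv)(i):=\inf_{q}\Big\{v(i,q)+\frac{|q|}N\Big\},\qquad(Bv)(i,q):=\max\Big\{v(i+1)-\frac qN,\ v(i-1)+\frac qN\Big\}-\frac{|q|}N .
\]
The map $B$ preserves order, commutes with the addition of constants, and fixes $0$. It is therefore non-expansive, and $A^N:=N^2(I-B)$ is Lipschitz and $m$-accretive. Set
\[
G_N(p)(i):=\frac{ip}N,\qquad G_N(p)(i,q):=\frac{ip+|p-q|-|q|}N .
\]
Then $G_N:\R\to X_N$ is $1$-Lipschitz, $G_N(0)=0$, and $BG_N(p)=G_N(p)$.

Let $\Gamma_t:=G_N(W_t)$ and $M_t:=\E_t[G_N(W_T)]$, so that $|M_t-\Gamma_t|\le\sqrt T/N$. Let $Y^N$ solve $Y=M-\Kc A^NY$, and let $Y^{N,\lambda}$ solve $Y=M-\Kc A^N_\lambda Y$. The map $A^N_\lambda$ is $2/\lambda$-Lipschitz and $A^N_\lambda\Gamma=0$. Choosing $z$ with $\Phi(z)\ge4/\lambda$ gives $\|Y^{N,\lambda}-\Gamma\|_z\le2\|M-\Gamma\|_z$. Hence
\begin{equation}\label{eq:upper}
\|Y^{N,\lambda}-\Gamma\|\le C(\lambda)/N,
\end{equation}
where $C(\lambda)$ does not depend on $N$. On the other hand, $A^N_\lambda=A^N(I+\lambda A^N)^{-1}$ is $2N^2$-Lipschitz and $|A^N_\lambda y-A^Ny|\le4N^4\lambda|y|$. Thus $Y^{N,\lambda}\to Y^N$ in $\LL$ as $\lambda\downarrow0$, for fixed $N$.

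\medskip
{\bf Step 2:} we bound $Y^N$ from below. Let $\tau$ be a standard exponential variable independent of $\sigma$, and let $\rho$ be the law of $\sigma_{\tau/N^2}$, so that $\hat\rho=N^2/(N^2+\Phi)$. The equation for $Y^N$ reads
\[
(I+N^2\Kc)(Y^N-M)=N^2\Kc(BY^N-M).
\]
Applying $I-\Theta[\rho]$ gives $Y^N-M=\Theta[\rho](BY^N-M)$. In this step we extend processes by $G_N(W_T)$ after time $T$. Then $Y^N$ is the fixed point of
\[
(\Tc V)_t:=\int\E_t[BV_{t+s}]\rho(\dd s),
\]
which preserves order and is a contraction for $\|\cdot\|_z$, $z>0$. The coordinates of $G_N$ are convex, so $\Tc\Gamma\ge\Gamma$. It follows that $Y^N\ge\Tc^{2j}\Gamma$ for all $j$.

Let $\zeta,\zeta'$ be independent with law $\rho$. Define $w_0:=0$, $w_j(t,\pm N):=0$ and, for $|i|<N$,
\[
w_{j+1}(t,i):=\E\bigg[\frac{w_j(t+\zeta+\zeta',i+1)+w_j(t+\zeta+\zeta',i-1)}2+\frac1N\sqrt{\frac2\pi\big(\zeta'\wedge(T-t-\zeta)^+\big)}\bigg].
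\]
We claim that $(\Tc^{2j}\Gamma)_t(i)\ge iW_t/N+w_j(t,i)$. This is clear for $j=0$ and for $|i|=N$. Assume that it holds for $V:=\Tc^{2j}\Gamma$, and fix $|i|<N$. Put $w^\pm(u):=\frac12\big(w_j(u,i+1)\pm w_j(u,i-1)\big)$. Then
\[
(BV_u)(i,q)+\frac{|q|}N\ge\frac{iW_u}N+w^+(u)+\Big|\frac{W_u-q}N+w^-(u)\Big| .
\]
Adding a constant to a centred Gaussian variable does not decrease its first absolute moment. So, for $s\le u$, the conditional expectation $\E_s$ of the last term is at least $N^{-1}\sqrt{2(u\wedge T-s\wedge T)/\pi}$, whatever the value of $q$. We integrate $u-s$ against $\rho$, take the infimum over $q$, and average once more against $\rho$. This gives the claim for $j+1$.

Let $R$ be a simple random walk started at $0$, and let $\theta_m$ have law $\rho^{*(2m-1)}$ and be independent of $\zeta'$. Solving the recursion gives
\[
w_j(t,0)=\frac1N\sqrt{\frac2\pi}\sum_{m=1}^j\PP\Big[\max_{l<m}|R_l|<N\Big]\,\E\sqrt{\zeta'\wedge(T-t-\theta_m)^+}.
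\]
Take $j:=\lfloor\epsilon N^2\rfloor$ with $\epsilon:=\min\{1/2,\,T/(16\E[\sigma_1])\}$. By Kolmogorov's inequality, each probability in the sum is at least $1/2$. By Markov's inequality, $\PP[\theta_m\le T/4]\ge1/2$. Finally, $\sigma_{\tau/N^2}\ge\kappa\tau/N^2$. Hence, for $t\le T/2$,
\[
w_j(t,0)\ge\frac{j}{4N^2}\sqrt{\frac2\pi}\ \E\sqrt{(\kappa\tau)\wedge(T/4)} .
\]
Since $\Gamma_t(0)=0$, there is $c_0>0$ such that
\begin{equation}\label{eq:lower}
\|Y^N-\Gamma\|\ge c_0\quad\text{for all large }N .
\end{equation}

{\bf Step 3:} let $X$ be the $\ell^\infty$-sum of the spaces $X_N$, which is isometric to $\ell^\infty$, and set
\[
A:=\big\{(x,b)\in X\times X:\ b_N=A^Nx_N\text{ for all }N\big\}.
\]
The resolvents of the operators $A^N$ are non-expansive and fix $0$. Hence $A$ is $m$-accretive and its resolvents act block by block. The map $G:=(G_N)_N$ is $1$-Lipschitz with values in $A^{-1}0$, and the blocks of $Y^\lambda$ are the $Y^{N,\lambda}$. By \eqref{eq:upper} and \eqref{eq:lower},
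\[
\liminf_{\lambda'\downarrow0}\|Y^\lambda-Y^{\lambda'}\|\ge\sup_N\|Y^{N,\lambda}-Y^N\|\ge c_0 .\qedhere
\]
\end{proof}

\subsection{Two applications}

In finite dimension we obtain solutions in the usual sense, for monotone drifts of any growth.

\begin{proposition}
Let Assumption \ref{ass:B} hold on the Euclidean space $X=\R^d$, with $g=0$ and $\psi=\xi$. Suppose that $A$ has domain $\R^d$ and that $\E|\xi|^2+\E\int_0^T\phi_t^2\dd t<\infty$. Then the integral solution is a strong solution. In particular, if the filtration is generated by a Brownian motion $W$, then for a.e.\ $t$ there is $Z^t$ such that
\[
Y_t=\xi+\int_t^Tk(r-t)\big(f_r(Y_r)-a_r\big)\dd r-\int_t^TZ^t_r\dd W_r,\qquad a\in AY .
\]
\end{proposition}

\begin{proof}
Let $h_n:=h\wedge n$ and $F^n:=\Nc_{h_n}(Y^n)$, where $Y^n=\Kc_{h_n}(F^n-a^n)$ with $a^n\in AY^n$ is the approximation in Theorem \ref{thm:bsvie}$(iii)$. Then $Y^n\to Y$ and $F^n\to F:=\Nc_h(Y)$. By Lemma \ref{lem:bounded} and the identity $U_{h_n}*h_n=1$,
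\[
|Y^n|\le\E_\cdot|\xi|+\Kc_{h_n}\phi+C_f\Kc_{h_n}|Y^n| .
\]
On the square integrable processes with weight $\e^{2zt}$, the operator $\Kc_{h_n}$ also has norm at most $1/\Phi_{h_n}(z)$. Iterating the inequality with $z$ large shows that $(Y^n)$ is bounded in $L^2(\dd t\otimes\PP)$.

Let $\bar Y^n$ equal $Y^n$ before $T$ and $\xi$ afterwards. Then $f_t(Y^n_t)-a^n_t=\int(\bar Y^n_t-\E_t[\bar Y^n_{t+s}])\nu_{h_n}(\dd s)$. We multiply by $Y^n_t$, use $2x\cdot(x-x')\ge|x|^2-|x'|^2$, and integrate. This yields
\[
\E\int_0^TY^n_t\cdot a^n_t\,\dd t\le\E\int_0^TY^n_t\cdot f_t(Y^n_t)\dd t+\tfrac12\|h\|_{L^1}\E|\xi|^2\le C .
\]
The integrand on the left is non-negative. The operator $A$ is bounded, say by $K_R$, on the ball of radius $R$. Monotonicity against the point $Ra^n/|a^n|$ gives $R|a^n|\le Y^n\cdot a^n+K_R(R+|Y^n|)$. As $R$ is arbitrary, $(a^n)$ is uniformly integrable.

Along a subsequence, $a^n\to a$ weakly in $\LL$ and $Y^n\to Y$ a.e. We pass to the weak limit in $(Y^n-x)\cdot(a^n-b)/(1+|Y^n|)\ge0$, for $(x,b)$ in a countable dense subset of $A$. By maximality, $a\in AY$. Next, the identity $\Theta[h_n]Y^n=\Theta[\dd s](F^n-a^n)$ passes to the limit, and applying $\Kc_h$ gives $\Theta[\dd s](Y-\Kc_h(F-a))=0$. The operator $\Theta[\dd s]$ is injective, because $s^{-1}(I-\Theta_s)\Theta[\dd s]V\to V$ as $s\downarrow0$. So $Y$ is a strong solution. The last assertion follows by martingale representation.
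\end{proof}

For an infinite dimensional example, take $X=L^1(\R^d)$ and a flux $\mathsf b\in C^1(\R;\R^d)$ with bounded derivative and $\mathsf b(0)=0$. Crandall \cite{Cra} showed that the entropy formulation of $u\mapsto\operatorname{div}\mathsf b(u)$ defines an $m$-accretive operator $A$ with $0\in A0$, such that $v\in Au$ implies $v=\operatorname{div}\mathsf b(u)$ in distributions. For every integrable $X$-valued $\xi$ and every unbounded completely positive $k$, Theorem \ref{thm:bsvie} gives a unique integral solution with $f=g=0$ and $\psi=\xi$. It satisfies, for all $\chi\in C_c^\infty(\R^d)$,
\[
\int Y_t\chi\,\dd x=\E_t\bigg[\int\xi\chi\,\dd x+\int_t^Tk(r-t)\int\mathsf b(Y_r)\cdot\nabla\chi\,\dd x\,\dd r\bigg]\qquad\dd t\otimes\PP\text{-a.e.}
\]
To see this, test the equation for the kernel $h\wedge n$ against $\chi$, and let $n\to\infty$ using \eqref{eq:rate} and \eqref{eq:conv}.

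\section{Analysis of the inclusion}\label{sec:analysis}

Assumption \ref{ass:A} is in force throughout this section.

\subsection{Regularity under deletion of noise}

The following lemma is akin to the stability of classical noises under resampling, see Tsirelson \cite{Tsi}.

\begin{lemma}\label{lem:dense}
Regular processes are dense in $\LL$. Consequently $\varpi_F(0+)=0$ for every $F\in\LL$.
\end{lemma}

\begin{proof}
Regular processes form a vector space. It therefore suffices to treat the total family
\[
F_t=\chi(t)\varphi(\Lambda_{t_1},\dots,\Lambda_{t_m})x .
\]
Here $x\in X$ and $t_1\le\dots\le t_m<T$. The function $\chi$ is Lipschitz and vanishes outside $(t_m,T)$. The function $\varphi$ is bounded and Lipschitz, and depends on finitely many coordinates.

Fix the length $t$ of $\bx$. Only $t<T$ contributes. Then $\bx\oplus\be=(u+\delta,\omega)$ and $\bx\oplus\be'=(u,\omega')$, where $u$ is deterministic and $\omega$ has the law of $\Lambda$ stopped at $u+\delta$. We have $|\chi(u+\delta)-\chi(u)|\le C\sqrt\delta$.

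If $\chi(u)\ne0$, then $u>t_m$. In that case $\omega'_{t_i}$ is the sum of the increments of $\omega$ over a deterministic finite union of intervals $I_i\subset(0,t_i+\delta]$ of total length $t_i$. The symmetric difference of $I_i$ and $(0,t_i]$ has length at most $2\delta$. Hence, for each coordinate $l$,
\[
\E\big|\omega^l_{t_i}-\omega'^{\,l}_{t_i}\big|^2\le2\delta\,\E|\Lambda^l_1|^2 .
\]
Thus the expectation of $|F(\bx\oplus\be)-F(\bx\oplus\be')|$ is at most $C\sqrt\delta$, with $C$ depending only on $F$ and $\PP$. It remains to integrate over $t<T$.
\end{proof}

\subsection{{\it A priori} estimates}

\begin{lemma}\label{lem:bounded}
Suppose that $c:=h(0+)<\infty$. Then $|\Sc_{h,A}F-\Sc_{h,A}F'|\le\Kc_h|F-F'|$ for all $F'\in\LL$. Moreover, $Y:=\Sc_{h,A}F$ satisfies \eqref{eq:integral} for all integers $1\le n\le c$ and all $y\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, the difference of two solutions satisfies $c|\delta Y|\le|\delta F|+\Theta[\nu_h]|\delta Y|$. Iterating gives the first claim, since $U_h=c^{-1}\sum_{j\ge0}(\nu_h/c)^{*j}$.

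Write $\nu_h=n\beta_n+\nu'$, where $\nu'$ has mass $c-n$, and set $H:=F/n+\Theta[\beta_n]Y$. Let $x:=J_{1/n}y$ and $b:=n(y-x)\in Ax$. On $[0,\infty)\times\Omega$, with $Y=a=0$ after $T$, we have
\[
cY+a=nH+\Theta[\nu']Y,\qquad cx+b=ny+(c-n)x .
\]
By accretivity, $c|Y-x|\le n|H-y|+\Theta[\nu']|Y-x|$. We iterate this inequality. The remainder tends to zero because $\nu'/c$ has mass less than one. We obtain \eqref{eq:integral} with the measure $\frac nc\sum_{j\ge0}(\nu'/c)^{*j}$. Its Laplace transform is $n/(c-\hat\nu')=\hat\gamma_n$.
\end{proof}

The next estimate is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $1\le n\le h(0+)$ and $Y^n:=\Sc_{h\wedge n,A}F$. Suppose that $Y\in\LL$ satisfies \eqref{eq:integral} for this $n$ and all $y\in X$. Then, for every $r\ge0$,
\[
\E\int_0^T|Y_{t+r}-Y^n_t|\dd t\le C_n\varpi_F(r+C_n\eps_n).
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} we derive an inequality for pairs of paths. Represent $Y$, $Y^n$ and $F$ by measurable functions of a finite path which vanish on lengths at least $T$ and take values in a separable closed subspace $X_0$. Let $\bs$ be a $\gamma_n$-piece and $\bb$ an independent $\beta_n$-piece. Set
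\[
H(\bx):=\tfrac1nF(\bx)+\E[Y(\bx\oplus\bb)],\qquad H^n(\bx):=\tfrac1nF(\bx)+\E[Y^n(\bx\oplus\bb)].
\]
By \eqref{eq:dom}, these functions are defined $\mf$-a.e. Both sides of \eqref{eq:integral} are $1$-Lipschitz in $y$. Hence there is an $\mf$-null set $\mathsf N$ such that, for $\bx,\bx'\notin\mathsf N$,
\[
|Y(\bx)-J_{1/n}y|\le\E|H(\bx\oplus\bs)-y|\ \text{ for all }y\in X_0,\qquad Y^n(\bx')=J_{1/n}H^n(\bx').
\]
The second identity is \eqref{eq:fixed} for the kernel $h\wedge n$. We choose $y=H^n(\bx')$ and use the same piece $\bb$ in $H$ and $H^n$. For all $\bx,\bx'\notin\mathsf N$, this gives
\begin{equation}\label{eq:pair}
|Y(\bx)-Y^n(\bx')|\le\frac1n\E|F(\bx\oplus\bs)-F(\bx')|+\E|Y(\bx\oplus\bs\oplus\bb)-Y^n(\bx'\oplus\bb)| .
\end{equation}

{\bf Step 2:} we iterate \eqref{eq:pair}. Let $\bs_0$ be a piece of length $r$, let $(\bs_j)_{j\ge1}$ be $\gamma_n$-pieces, and let $(\bb_j)_{j\ge1}$ be $\beta_n$-pieces, all independent. Starting from a finite path $\bx$, define
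\[
\bx_0:=\bx\oplus\bs_0,\quad\bx_j:=\bx_{j-1}\oplus\bs_j\oplus\bb_j,\qquad\bx'_0:=\bx,\quad\bx'_j:=\bx'_{j-1}\oplus\bb_j .
\]
By \eqref{eq:dom}, for $\mf$-a.e.\ $\bx$ all these paths almost surely avoid $\mathsf N$. This involves only their marginal laws, so \eqref{eq:pair} applies to each pair $(\bx_j,\bx'_j)$.

Let $\Sigma_j$ be the total length of $\bb_1,\dots,\bb_j$, and let $\Delta_j$ be the total length of $\bs_0,\dots,\bs_{j+1}$. These two variables are independent. Put
\[
D_j:=\int\E|Y(\bx_j)-Y^n(\bx'_j)|\mf(\dd\bx).
\]
Then $D_0$ is the quantity to be estimated. The path $\bx'_j$ is obtained from $\bx_j\oplus\bs_{j+1}$ by deleting pieces of total length $\Delta_j$, and $F$ vanishes on both paths if $\Sigma_j\ge T$. We condition on all lengths and use \eqref{eq:modulus} to obtain
\[
D_j\le p_j\E[\varpi_F(\Delta_j)]+D_{j+1},\qquad p_j:=\frac1n\PP[\Sigma_j<T].
\]
In the same way, \eqref{eq:dom} gives $D_j\le(\|Y\|+\|Y^n\|)\PP[\Sigma_j<T]$, which tends to zero. Therefore
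\[
D_0\le\sum_{j\ge0}p_j\E[\varpi_F(\Delta_j)].
\]

{\bf Step 3:} let $U:=U_{h\wedge n}=n^{-1}\sum_j\beta_n^{*j}$ and $u:=U([0,T))\le C_n$. Then
\[
\sum_{j\ge0}p_j=u,\qquad\sum_{j\ge0}\frac{j+1}np_j=(U*U)([0,T))\le u^2,\qquad\E[\Delta_j]=r+\frac{j+1}n\eps_n .
\]
Since $\varpi_F$ is concave and non-decreasing, Jensen's inequality yields
\[
D_0\le u\,\varpi_F(r+u\eps_n)\le C_n\varpi_F(r+C_n\eps_n).\qedhere
\]
\end{proof}

\subsection{Well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:incl}]
Write $Y^n:=\Sc_{h\wedge n,A}F$.

\medskip
{\bf Step 1:} we prove $(i)$ and $(ii)$. Let $m\ge n$. Splitting $h\wedge m$ at level $n$ gives the same $\beta_n$ and $C_n$ as splitting $h$. The remaining part $(h\wedge m-n)^+$ has norm at most $\eps_n$, and we denote the associated law by $\gamma_n^m$. By Lemma \ref{lem:bounded}, $Y^m$ satisfies \eqref{eq:integral} with $\gamma^m_n$ in place of $\gamma_n$. Proposition \ref{prop:key}, applied to the kernel $h\wedge m$, gives
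\[
\|Y^m-Y^n\|\le C_n\varpi_F(C_n\eps_n).
\]
By Lemma \ref{lem:dense}, the right-hand side tends to zero. So $(Y^n)$ converges in $\LL$ to some $Y$, which takes values in the closure of the domain of $A$.

Fix $n$ and $y$. As $m\to\infty$, we have $\hat\gamma^m_n\to\hat\gamma_n$. The real processes $|F/n+\Theta[\beta_n]Y^m-y|-|y|$ vanish after $T$ and converge in $L^1(\dd t\otimes\PP)$. By \eqref{eq:conv}, $Y$ satisfies \eqref{eq:integral}, so it is an integral solution. Proposition \ref{prop:key} shows that every integral solution satisfies \eqref{eq:rate}, and thus equals $Y$. Assertion $(ii)$ follows from Lemma \ref{lem:bounded} and \eqref{eq:conv}.

\medskip
{\bf Step 2:} we prove $(iii)$. The operators $\Kc_{h^j}$ are uniformly bounded. By $(ii)$ and Lemma \ref{lem:bounded}, we may therefore assume that $F^j=F$. Fix $n$. For large $j$ we have $h^j(0+)>n$, and the numbers $C_n$ and $\eps_n$ associated with $h^j$ converge to those of $h$. Proposition \ref{prop:key} gives
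\[
\limsup_{j\to\infty}\big\|\Sc_{h^j,A^j}F-\Sc_{h^j\wedge n,A^j}F\big\|\le C_n\varpi_F(2C_n\eps_n).
\]
Consider the maps in \eqref{eq:fixed} for $(h^j\wedge n,A^j)$. For fixed $z>0$ they are contractions for $\|\cdot\|_z$, with constants tending to $\hat\beta_n(z)<1$. By \eqref{eq:conv} and dominated convergence, they converge pointwise on $\LL$ to the map for $(h\wedge n,A)$. Hence their fixed points converge to $Y^n$. Letting $n\to\infty$ proves $(iii)$.

\medskip
{\bf Step 3:} let $\tilde Y=\Kc_h(F-a)$ be a strong solution. For $c>0$ let $\rho_c$ be the law of the subordinator of $h$ at an independent exponential time of mean $1/c$, so that $\hat\rho_c=c/(c+\Phi_h)$. The function $h^c(s):=c\rho_c((s,\infty))$ is a bounded element of $\Hf$, with
\[
\Phi_{h^c}=\frac{c\,\Phi_h}{c+\Phi_h},\qquad\|h^c\|_{L^1}=\|h\|_{L^1}.
\]
As $c\to\infty$, the Laplace transform of $h^c$ converges to that of $h$. Since these functions are monotone, $h^c\to h$ a.e., and then in $L^1$ by Scheff\'e's lemma. Comparing Laplace transforms gives $\Kc_h=\Kc_{h^c}\Theta[\rho_c]$. Therefore
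\[
\tilde Y=\Sc_{h^c,A}F^c,\qquad F^c:=a+\Theta[\rho_c](F-a).
\]
By \eqref{eq:conv}, $F^c\to F$. It now follows from $(iii)$ that $\tilde Y=Y$.

\medskip
{\bf Step 4:} we prove the converse statements in $(iv)$. We have $Y^n=\Kc_{h\wedge n}(F-a^n)$, where
\[
a^n=F-\int(Y^n-\Theta_sY^n)\nu_{h\wedge n}(\dd s)\in AY^n .
\]
By \eqref{eq:conv} and the closedness of $A$, it suffices to show that $(a^n)$ converges in $\LL$. This is clear if $A$ is Lipschitz. Suppose instead that $F$ is regular. Proposition \ref{prop:key}, applied to the kernel $h\wedge n$ and to $Y^n$ itself, gives
\[
\|Y^n-\Theta_sY^n\|\le C_1[F]\sqrt s .
\]
The measures $\nu_{h\wedge n}$ have densities with respect to $\nu_h$ which are at most one and tend to one. If $\int\sqrt s\,\nu_h(\dd s)<\infty$, then $(a^n)$ converges by dominated convergence.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ali} N.~Alibaud. Entropy formulation for fractal conservation laws. \emph{J. Evol. Equ.}, 7:145--175, 2007.
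\bibitem{AGY} V.V.~Anh, W.~Grecksch and J.~Yong. Regularity of backward stochastic Volterra integral equations in Hilbert spaces. \emph{Stoch. Anal. Appl.}, 29:146--168, 2011.
\bibitem{Bar} V.~Barbu. Continuous perturbations of nonlinear $m$-accretive operators in Banach spaces. \emph{Boll. Un. Mat. Ital.}, 6:270--278, 1972.
\bibitem{BarBook} V.~Barbu. \emph{Nonlinear differential equations of monotone types in Banach spaces}. Springer, 2010.
\bibitem{Ben} Ph.~B\'enilan. \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}. Th\`ese d'\'Etat, Orsay, 1972.
\bibitem{BDHPS} Ph.~Briand, B.~Delyon, Y.~Hu, \'E.~Pardoux and L.~Stoica. $L^p$ solutions of backward stochastic differential equations. \emph{Stochastic Process. Appl.}, 108:109--129, 2003.
\bibitem{ClN} Ph.~Cl\'ement and J.A.~Nohel. Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels. \emph{SIAM J. Math. Anal.}, 12:514--535, 1981.
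\bibitem{CGL} B.~Cockburn, G.~Gripenberg and S.-O.~Londen. On convergence to entropy solutions of a single conservation law. \emph{J. Differential Equations}, 128:206--251, 1996.
\bibitem{Con} F.~Confortola. Dissipative backward stochastic differential equations with locally Lipschitz nonlinearity. \emph{Stochastic Process. Appl.}, 117:613--628, 2007.
\bibitem{Cra} M.G.~Crandall. The semigroup approach to first order quasilinear equations in several space variables. \emph{Israel J. Math.}, 12:108--132, 1972.
\bibitem{CL} M.G.~Crandall and T.M.~Liggett. Generation of semi-groups of nonlinear transformations on general Banach spaces. \emph{Amer. J. Math.}, 93:265--298, 1971.
\bibitem{CrN} M.G.~Crandall and J.A.~Nohel. An abstract functional differential equation and a related nonlinear Volterra equation. \emph{Israel J. Math.}, 29:313--328, 1978.
\bibitem{DM} B.~De Meyer and H.~Moussa Saley. On the strategic origin of Brownian motion in finance. \emph{Internat. J. Game Theory}, 31:285--319, 2003.
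\bibitem{EHR} E.H.~Essaky, M.~Hassani and C.E.~Rhazlane. Backward stochastic evolution inclusions in UMD Banach spaces. arXiv:2204.13389, 2022.
\bibitem{Gri} G.~Gripenberg. Volterra integro-differential equations with accretive nonlinearity. \emph{J. Differential Equations}, 60:57--79, 1985.
\bibitem{HP} C.~Hern\'andez and D.~Possama\"i. A unified approach to well-posedness of type-I backward stochastic Volterra integral equations. \emph{Electron. J. Probab.}, 26, 2021.
\bibitem{JW} V.G.~Jakubowski and P.~Wittbold. On a nonlinear elliptic--parabolic integro-differential equation with $L^1$-data. \emph{J. Differential Equations}, 197:427--445, 2004.
\bibitem{Kob} Y.~Kobayashi. Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups. \emph{J. Math. Soc. Japan}, 27:640--665, 1975.
\bibitem{Lin} J.~Lin. Adapted solution of a backward stochastic nonlinear Volterra integral equation. \emph{Stoch. Anal. Appl.}, 20:165--183, 2002.
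\bibitem{LRS} W.~Liu, M.~R\"ockner and J.L.~da Silva. Strong dissipativity of generalized time-fractional derivatives and quasi-linear (stochastic) partial differential equations. arXiv:1908.03959, 2019.
\bibitem{LvN} Q.~L\"u and J.~van Neerven. Backward stochastic evolution equations in UMD Banach spaces. In \emph{Positivity and noncommutative analysis}. Birkh\"auser, 2019.
\bibitem{MA} N.I.~Mahmudov and A.~Ahmadova. Some results on backward stochastic differential equations of fractional order. arXiv:2109.11461, 2021.
\bibitem{Par} \'E.~Pardoux. BSDEs, weak convergence and homogenization of semilinear PDEs. In \emph{Nonlinear analysis, differential equations and control}, pages 503--549. Kluwer, 1999.
\bibitem{PP} \'E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.}, 14:55--61, 1990.
\bibitem{PR} \'E.~Pardoux and A.~R\u a\c scanu. Backward stochastic variational inequalities. \emph{Stochastics Stochastics Rep.}, 67:159--167, 1999.
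\bibitem{Pop} A.~Popier. Backward stochastic Volterra integral equations with jumps in a general filtration. arXiv:2002.06992, 2020.
\bibitem{SW} Y.~Shi and T.~Wang. Solvability of general backward stochastic Volterra integral equations. \emph{J. Korean Math. Soc.}, 49:1301--1321, 2012.
\bibitem{Tsi} B.~Tsirelson. Nonclassical stochastic flows and continuous products. \emph{Probab. Surv.}, 1:173--298, 2004.
\bibitem{WZh} T.~Wang and M.~Zheng. Singular backward stochastic Volterra integral equations in infinite dimensional spaces. arXiv:2312.04094, 2023.
\bibitem{WZ} Z.~Wang and X.~Zhang. Non-Lipschitz backward stochastic Volterra type equations with jumps. \emph{Stoch. Dyn.}, 7:479--496, 2007.
\bibitem{Yong} J.~Yong. Well-posedness and regularity of backward stochastic Volterra integral equations. \emph{Probab. Theory Related Fields}, 142:21--77, 2008.
\end{thebibliography}}

\end{document}
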